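\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lo}{\mathrm{L}^1}
\newcommand{\ZL}{\mathrm{ZL}^1}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Trig}{\mathrm{Trig}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\LK}[1]{\mathrm{L}^1(K\backslash #1/K)}

\begin{document}

\title[Weak amenability of centres and Gelfand pairs]
{Weak amenability of the centres of group algebras and of the algebras of Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
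We determine all locally compact groups $G$ for which the centre $\ZL(G)$ of the group algebra is weakly amenable. Let $\Lambda(G)$ be the identity component of $G$ modulo its largest compact normal subgroup. A non-zero centre is weakly amenable exactly when $G$ acts on $\Lambda(G)$ through a finite group. We deduce this from a theorem on arbitrary Gelfand pairs: $\LK{G}$ is weakly amenable exactly when $G$ is amenable and $\Lambda(G)$ is abelian. In both settings weak amenability is equivalent to the hyper-Tauberian property, and to approximability by amenable subalgebras.
\end{abstract}

\maketitle

The group algebra $\Lo(G)$ of a locally compact group $G$ is always weakly amenable \cite{johnson}, but its centre $\ZL(G)$ need not be. The amenability and weak amenability of the centre were investigated by Azimifard, Samei and Spronk \cite{ass}. On the second of these problems they obtained two results. If all conjugacy classes of $G$ are relatively compact, then $\ZL(G)$ is hyper-Tauberian, hence weakly amenable. If $G=\R^n\rtimes\mathrm{SO}(n)$, with $n\geq3$ and $\mathrm{SO}(n)$ discrete, then $\ZL(G)$ has point derivations. Our aim is to solve the weak amenability problem for every locally compact group.

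The identity component $G_e$ has a largest compact normal subgroup $C_e$, and
\[
\Lambda(G)=G_e/C_e
\]
is a Lie group (see \cite{mz}), on which $G$ acts by conjugation. We call a Banach algebra {\it locally amenable} if, for every $\varepsilon>0$, each finite subset lies within $\varepsilon$ of an amenable closed subalgebra.

\begin{theorem}\label{theo:centre}
Let $G$ be a locally compact group with $\ZL(G)\neq\{0\}$. The following are equivalent:

{\bf (i)} $\ZL(G)$ is weakly amenable;

{\bf (ii)} $\ZL(G)$ is hyper-Tauberian;

{\bf (iii)} $\ZL(G)$ is locally amenable; and

{\bf (iv)} $G$ acts on $\Lambda(G)$ through a finite group of automorphisms.
\end{theorem}

By work of Liukkonen and Mosak \cite{lm}, each non-zero centre is the algebra $\LK{G'}$ of bi-invariant functions for some {\it Gelfand pair} $(G',K)$. This means that $K$ is a compact subgroup of $G'$ for which that algebra is commutative. We solve the problem for this whole class, with no hypothesis of connectedness, countability or compact generation.

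\begin{theorem}\label{theo:gelfand}
Let $(G,K)$ be a Gelfand pair. The following are equivalent:

{\bf (i)} $\LK{G}$ is weakly amenable;

{\bf (ii)} $\LK{G}$ is hyper-Tauberian;

{\bf (iii)} $\LK{G}$ is locally amenable; and

{\bf (iv)} $G$ is amenable and $\Lambda(G)$ is abelian.
\end{theorem}

In particular the answer does not depend on $K$. For totally disconnected $G$, weak amenability of the algebra is equivalent to amenability of the group.

The closest earlier characterisation known to us concerns the dual object. Alaghmandan and Spronk \cite{as} showed that the central Fourier algebra of a compact group is weakly amenable, or hyper-Tauberian, exactly when $G_e$ is abelian, and that otherwise it has point derivations. Weighted centres of groups with relatively compact conjugacy classes are studied in \cite{sz}, and polynomial hypergroups in \cite{lasser}. The amenability conjecture of \cite{ass}, for which see \cite{ac}, is not treated here.

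Point derivations do not suffice for our theorems (Section \ref{ssec:examples}). They do exist when $G$ is not amenable, as follows quickly from a theorem of Monod (Section \ref{ssec:nonamen}). For amenable $G$ with $\Lambda(G)$ non-abelian, we construct a derivation into the dual from an action on a Euclidean space (Section \ref{ssec:motions}). For the converse we show that under (iv) the compactly generated open subgroups containing $K$ are virtually abelian modulo compact normal subgroups (Sections \ref{ssec:td} and \ref{ssec:general}). We then decompose their algebras into fixed point algebras of finite groups acting on abelian group algebras (Section \ref{ssec:corners}). We first recall the Banach algebra notions involved.

\subsection{Weak amenability}\label{ssec:wa}
A commutative Banach algebra $\cA$ is {\it weakly amenable} if every bounded derivation $\cA\to\cA^*$ is zero. Equivalently, every bounded derivation into a symmetric Banach bimodule is zero \cite{bcd}, so the property passes to quotients. A non-zero bounded point derivation $d$ at a character $\varphi$ gives the non-zero derivation $f\mapsto d(f)\varphi$. A bounded derivation $\cA\to\cA^*$ is inner, hence zero, on each amenable closed subalgebra. Thus local amenability implies weak amenability.

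\subsection{The hyper-Tauberian property}\label{ssec:ht}
Suppose that $\cA$ is commutative, semisimple and regular, and that the elements with compactly supported Gelfand transform are dense. The support of $\phi\in\cA^*$ is the complement of the largest open subset $U$ of the spectrum such that $\phi$ kills all elements with compact support in $U$. We call $\cA$ {\it hyper-Tauberian} if, in addition, each bounded linear $T:\cA\to\cA^*$ with $\supp Tf\subset\supp f$ for all $f$ is a module map. This notion is due to Samei, who proved that it implies weak amenability \cite[Thm.\ 5]{samei}.

It is convenient to say that a commutative Banach algebra $\cB$ has {\it property} (H) if

{\bf (a)} $\cB$ is regular;

{\bf (b)} the elements $g$ such that $ug=g$ for some $u\in\cB$ are dense; and

{\bf (c)} $\Phi(fh,g)=\Phi(f,hg)$ for all $f,g,h$, whenever $\Phi$ is a bounded bilinear form on $\cB$ such that
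\begin{equation}\label{eq:local}
\Phi(f,g)=0\quad\text{if }uf=0\text{ and }ug=g\text{ for some }u\in\cB.
\end{equation}

\begin{lemma}\label{lem:H}
Let $\cA$ be a commutative semisimple Banach algebra. Suppose that, for every $\varepsilon>0$, each finite subset lies within $\varepsilon$ of a closed subalgebra with property {\rm (H)}. Then $\cA$ is hyper-Tauberian.
\end{lemma}

\begin{proof}
Conditions (b) and (c) pass to $\cA$ by restriction and continuity. A character $\varphi$ of $\cA$ has a base of neighbourhoods of the form $\{\psi:|\psi(f_i)-\varphi(f_i)|<\varepsilon,\ i\leq n\}$, where the $f_i$ lie in one subalgebra $\cB$ with (H) and $\varphi(f_1)\neq0$. There is $u\in\cB$ with $\varphi(u)=1$ which vanishes at each character of $\cB$ violating one of these inequalities. A character of $\cA$ restricts to a character of $\cB$ or to zero, so $\cA$ is regular. By (b), the compactly supported elements are dense.

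Let $T$ be as in the definition. If $uf=0$ and $ug=g$, then $\supp g$ is compact and disjoint from $\supp f$, so $\langle Tf,g\rangle=0$. Now (c), applied to $\Phi(f,g)=\langle Tf,g\rangle$, says that $T$ is a module map.
\end{proof}

\section{Gelfand pairs with derivations}

\subsection{Notation}
We write convolution in the measure algebra $\M(G)$ as juxtaposition, and $m_K$ for the normalised Haar measure of a compact subgroup $K$. Thus $\LK{G}=m_K\Lo(G)m_K$. In this section $(G,K)$ is a Gelfand pair and $\cA=\LK{G}$.

We use the following standard facts; see \cite{wolf}. The group $G$ is unimodular and $\cA$ is semisimple. The Gelfand property is equivalent to commutativity of $m_K\M(G)m_K$, that is, of the measures $m_K\delta_gm_K$. It therefore passes to closed subgroups containing $K$, to larger compact subgroups, and to quotient pairs $(G/N,KN/N)$. The algebra of a quotient pair is a quotient of $\cA$. Comparing supports gives
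\begin{equation}\label{eq:swap}
gx\in KxKgK\qquad(g,x\in G).
\end{equation}

By a {\it translation group} of rank $a+b$ we mean a group $V\cong\R^a\times\Z^b$. It lies in $V_\R=\R^{a+b}$, and its automorphisms extend linearly to $V_\R$. It is not covered by finitely many proper affine subspaces of $V_\R$. When $V$ is a normal subgroup, we put $g\cdot v=gvg^{-1}$.

We shall twice use the following splitting theorem (see \cite[Ch.\ III]{hochschild}). If $W$ is a closed normal vector subgroup of a locally compact group $E$, and $E/W$ is compact, then $W$ has a compact complement in $E$, unique up to conjugation by $W$.

\subsection{Two consequences of commutativity}
For connected Lie groups, statements like the first lemma are part of the known structure theory \cite{bjr,vinberg}.

\begin{lemma}\label{lem:orbits}
If $V$ is a closed normal translation subgroup of $G$, then $G\cdot v=K\cdot v$ for each $v\in V$.
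\end{lemma}

\begin{proof}
Let $g\in G$. By \eqref{eq:swap}, $gv^ng^{-1}=(k_nv^nk_n^{-1})c_n$, where $k_n\in K$ and $c_n$ lies in the compact set $V\cap KgKg^{-1}$. In $V_\R$ this reads $g\cdot v=k_n\cdot v+c_n/n$. Since $K\cdot v$ is compact, it contains $g\cdot v$.
\end{proof}

\begin{lemma}\label{lem:powers}
If $K$ is finite and $g,x\in G$, then $g^ix^j=x^jg^i$ for some $i,j\geq1$.
\end{lemma}

\begin{proof}
Let $Z$ be the subgroup of elements which commute with some positive power of $x$. For $h\in G$, \eqref{eq:swap} gives $k_n\in K$ such that $x^{-n}k_nhx^n$ lies in the finite set $KhK$. Two values of $n$ give the same $k_n$ and the same element of $KhK$, and then $k_nh\in Z$. So $G=KZ$. Thus $Z$ has finite index, and contains a positive power of $g$.
\end{proof}

\subsection{Non-amenable groups}\label{ssec:nonamen}
Monod \cite{monod} proved that $G=KP$ for a closed amenable subgroup $P$, and attached to this decomposition the spherical functions used below. Related failures of Wiener's property are studied in \cite{cw}.

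\begin{proposition}\label{prop:nonamen}
If $G$ is not amenable, then $\cA$ has a non-zero bounded point derivation.
\end{proposition}

\begin{proof}
The $K$-invariant probability measure $\nu$ on $G/P$ is quasi-invariant. Its Radon--Nikodym cocycle $r$ is continuous and positive, and satisfies
\[
r(gh,\xi)=r(g,h\xi)r(h,\xi),\qquad r|_{K\times G/P}=1,\qquad \int r(g,\xi)\,d\nu(\xi)=1.
\]
We have $r\not\equiv1$, since a group with an amenable closed subgroup of finite covolume is amenable. Put $\varphi_s(g)=\int r(g,\xi)^s\,d\nu(\xi)$. As $K$ is transitive on $G/P$, we have $\int_K\varphi_s(gkh)\,dk=\varphi_s(g)\varphi_s(h)$. Jensen's inequality gives $|\varphi_s|\leq1$ for $0\leq\operatorname{Re}s\leq1$, and $\varphi_{1/2}\not\equiv1=\varphi_0$.

Thus $f\mapsto\hat f(s)=\int f\varphi_s$ is a character of $\cA$ for each such $s$. The function $\hat f$ is continuous on the strip, holomorphic inside, and bounded by $\|f\|_1$. For some $f$ it is not constant. Hence $f\mapsto\hat f'(s)$ is a non-zero point derivation at some interior point $s$, and it is bounded by Cauchy's estimate.
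\end{proof}

\subsection{Groups of Euclidean motions}\label{ssec:motions}
Let $W\neq\{0\}$ be a Euclidean space, and let $L$ be a closed subgroup of $\mathrm{O}(W)$ such that $L_e$ fixes no non-zero vector. Let $\M(W)^L$ be the algebra of $L$-invariant measures, and put $\theta(z)=\max(0,1-|z|)$.

\begin{lemma}\label{lem:form}
There is a bounded bilinear form $\Phi$ on $\M(W)^L$ such that
\[
\Phi(\mu_1\mu_2,\nu)=\Phi(\mu_1,\mu_2\nu)+\Phi(\mu_2,\mu_1\nu),\qquad
2\Phi(\mu,\mu)=\int|z|^2\theta(z)\,d(\mu\mu)(z).
\]
\end{lemma}

\begin{proof}
We first show that for $x,y\in W$ with $y\neq0$,
\begin{equation}\label{eq:ball}
m_L\{l\in L:|x+ly|\leq1\}\leq5/|y|.
\end{equation}
The connected set $L_ey$ has barycentre $0$, so it contains a point at distance at least $|y|$ from $y$. It therefore contains points at the distances $0,5,\dots,5\lfloor|y|/5\rfloor$ from $y$. The closed balls of radius $2$ about these points are disjoint, and there are more than $|y|/5$ of them. All closed balls of radius $2$ centred on $Ly$ have the same orbital measure, which is thus at most $5/|y|$. A ball of radius $1$ which meets $Ly$ lies in such a ball. This proves \eqref{eq:ball}.

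Define a continuous function on $W\times W$ by
\[
\phi(x,y)=\int_L\langle x,x+ly\rangle\,\theta(x+ly)\,dl.
\]
It vanishes unless $|x|\leq|y|+1$, so $|\phi(x,y)|\leq(|y|+1)\min(1,5/|y|)\leq6$. Put $\Phi(\mu,\nu)=\iint\phi\,d\mu\,d\nu$. For compactly supported invariant measures the average over $L$ may be omitted:
\[
\Phi(\mu,\nu)=\iint\langle x,x+y\rangle\,\theta(x+y)\,d\mu(x)\,d\nu(y).
\]
For these measures the first identity follows from $\langle x_1+x_2,z\rangle=\langle x_1,z\rangle+\langle x_2,z\rangle$ with $z=x_1+x_2+y$. The second follows on interchanging $x$ and $y$. Such measures are norm dense in $\M(W)^L$.
\end{proof}

\begin{theorem}\label{theo:derivation}
If $G$ is amenable and $\Lambda(G)$ is not abelian, then $\cA$ is not weakly amenable.
\end{theorem}

\begin{proof}
We are free to pass to quotient pairs, so assume $C_e=\{e\}$. Then $G_e$ is a non-abelian amenable connected Lie group. Its Lie algebra is $\mathfrak g=\mathfrak r+\mathfrak s$, where $\mathfrak r$ is the radical and $\mathfrak s$ is compact semisimple. Let $N$ be the nilradical of $G_e$, with Lie algebra $\mathfrak n\supset[\mathfrak g,\mathfrak r]$. The maximal compact subgroup of $N$ is characteristic, hence trivial, so $N$ is simply connected. By Lemma \ref{lem:orbits}, applied to $G/[N,N]$, the groups $G$ and $K$ have the same orbits on the vector group $V=N/[N,N]$.

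We claim that $K_e$ acts non-trivially on $V$. Otherwise $K$ acts through a finite group, so $G_e$ has finite orbits and acts trivially. Then $\operatorname{ad}\mathfrak g$ maps each term of the lower central series of $\mathfrak n$ into the next. It follows that $\mathfrak r$ is nilpotent, so $\mathfrak r=\mathfrak n$, and that $[\mathfrak s,\mathfrak n]=0$. Thus $\mathfrak s$ generates a compact normal subgroup of $G_e$, and so $G_e=N$. The kernel $K_1$ of the action of $K$ on $V$ acts on $\mathfrak n$ as a compact unipotent group, hence trivially. Apply Lemma \ref{lem:powers} to $(NK/K_1,K/K_1)$, in which $N$ embeds. Any two elements of $N$ have commuting powers, and roots in $N$ are unique, so $N$ is abelian. This contradiction proves the claim.

The Lie algebra of $G_e/N$ is the direct sum of $\mathfrak s$ and an abelian algebra. Hence $G_e/N$ is the product of a vector group and a compact connected group $M$. The subgroup $M$ is normal in $G/N$ and contains the image of $K_e$. Its fixed space $V^M$ is thus $G$-invariant, and $W=V/V^M$ is non-zero with $W^M=\{0\}$. After dividing $G$ by the preimage of $V^M$ in $N$, we have closed normal subgroups $W\subset E$ of $G$ with $E/W=M$.

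Let $M'$ be a compact complement to $W$ in $E$, and let $Q$ be its normaliser in $G$. Conjugacy of complements gives $G=WQ$. If $w\in W\cap Q$, then $[w,M']\subset W\cap M'=\{e\}$, so $w\in W^M=\{0\}$. Thus $W$ acts simply transitively on $G/Q$, and the open mapping theorem identifies the two spaces. We obtain a continuous affine action of $G$ on $W$, whose linear part $\rho$ is conjugation. Move the origin to a point fixed by $K$, and let $b(g)$ be the image of the origin under $g$. Then
\[
b(gh)=b(g)+\rho(g)b(h),\qquad b|_K=0,\qquad b|_W=\mathrm{id}.
\]

Give $W$ a $K$-invariant inner product. Since $\rho(G)$ and $\rho(K)$ have the same orbits, $L=\overline{\rho(G)}$ lies in $\mathrm O(W)$ and also has these orbits. So averaging over $K$ and over $L$ agree, and $K$-invariant measures on $W$ are $L$-invariant. Also $L_e\supset\rho(M')$ fixes no non-zero vector.

For $f\in\cA$ let $\pi f$ be the image of the measure $f(g)\,dg$ under $b$. It lies in $\M(W)^L$, and therefore the cocycle identity shows that $\pi$ is a contractive homomorphism. By Lemma \ref{lem:form}, $\langle Df,h\rangle=\Phi(\pi f,\pi h)$ defines a bounded derivation $D:\cA\to\cA^*$. Take $f\geq0$ in $\cA$, continuous and compactly supported, with $f(e)>0$. Every neighbourhood of $e$ meets the open set $\{g:0<|b(g)|<1\}$, so $\langle Df,f\rangle>0$.
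\end{proof}

\section{Gelfand pairs without derivations}

\subsection{Preliminaries and notation}
We call a locally compact group $\Gamma$ {\it crystallographic} if it has an open normal translation subgroup $A$ of finite index which is its own centraliser. The {\it point group} $\Gamma/A$ then acts faithfully on $A_\R$. The subgroup $A$ consists of the elements with finite conjugacy class, so it is characteristic; its rank is the {\it rank} of $\Gamma$. A compact subgroup meets $A$ trivially, so it embeds in the point group. A compact normal subgroup centralises $A$, so it is trivial.

We call $H$ {\it flat} if, for some compact normal subgroup $C$, the group $H/C$ has an open translation subgroup $A_0$ of finite index. We may take $A_0$ to be normal.

\begin{lemma}\label{lem:cryst}
In this situation $C$ has finite index in a compact normal subgroup $C'$ such that $H/C'$ is crystallographic. Its point group is the quotient of $H/C$ by the centraliser $Z$ of $A_0$.
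\end{lemma}

\begin{proof}
Let $n=[Z:A_0]$. The transfer $z\mapsto z^n$ is a continuous open homomorphism from $Z$ onto an open subgroup of finite index in $A_0$. Its kernel $Z_0$ is finite and consists of the torsion elements of $Z$, so it is normal in $H/C$. Thus $Z/Z_0$ is a translation group. If $\gamma$ centralises it, then $[\gamma,A_0]\subset A_0\cap Z_0=\{e\}$, so $\gamma\in Z$. Let $C'$ be the preimage of $Z_0$.
\end{proof}

Here $C'$ is the largest compact normal subgroup of $H$, so we may speak of the point group of $H$.

\begin{lemma}\label{lem:extension}
Let $(G,K)$ be a Gelfand pair with $K$ finite. Let $V$ be an open normal translation subgroup such that $G/V$ is virtually $\Z^d$. Then $G$ has an open subgroup of finite index isomorphic to $V\times\Z^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orbits} the orbits in $V$ are finite, so the centraliser of $V$ has finite index. Choose $G_1\supset V$ of finite index in this centraliser, with $G_1/V\cong\Z^d$. The commutator map of $G_1$ is multiplicative in each variable, with values in the torsion-free group $V$. It is trivial by Lemma \ref{lem:powers}. So $G_1$ is abelian, and the extension splits.
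\end{proof}

We also recall that an extension of a virtually $\Z^d$ group by a finite normal subgroup is virtually $\Z^d$.

\subsection{Totally disconnected groups}\label{ssec:td}
Monod \cite[Thm.\ A.1]{monod2} showed that a finitely generated discrete group with a Gelfand pair is virtually abelian. We need a non-discrete counterpart. In this subsection $(G,K)$ is a Gelfand pair, $K$ is open, and $G$ is {\it amenable, compactly generated and totally disconnected}. We fix a free ultrafilter $\omega$ on $\mathbb N$.

\begin{lemma}\label{lem:levi}
Each $a\in G$ lies in an open subgroup $P_a$ of finite index such that $\bigcup_{n\in\Z}a^{-n}Qa^n$ is relatively compact for every compact $Q\subset P_a$.
\end{lemma}

\begin{proof}
Let $\alpha(g)=a^{-1}ga$. By the theorem of Willis on tidy subgroups \cite{willis}, there is a compact open subgroup $U$ with the following properties. If $U_\pm=\bigcap_{n\geq0}\alpha^{\pm n}(U)$, then $U=U_+U_-$, and the increasing unions $U_{++}=\bigcup_{n\geq0}\alpha^n(U_+)$ and $U_{--}=\bigcup_{n\geq0}\alpha^{-n}(U_-)$ are closed. By Baire's theorem $U_+$ is open in $U_{++}$, so each compact subset of $U_{++}$ lies in some $\alpha^j(U_+)$.

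Let $P$ be the set of limits $\lim_\omega g_n$ of sequences for which $\{\alpha^n(g_n)\}$ is relatively compact. It is a subgroup containing $a$ and $U_-$. Given $g\in G$, \eqref{eq:swap} provides $k_n\in K$ with $\alpha^n(k_ng)\in KgK$. Then $(\lim_\omega k_n)g\in P$. Hence $G=KP$.

We claim that $P\cap U=U_-$. Let $g=\lim_\omega g_n\in P\cap U$. We may assume $g_n=u_nv_n$ with $u_n\in U_+$ and $v_n\in U_-$. Since $\alpha^n(v_n)\in U_-$, the elements $\alpha^n(u_n)$ lie in a compact subset of $U_{++}$. So $u_n\in\alpha^{j-n}(U_+)$ for a fixed $j$. Therefore $\lim_\omega u_n\in\bigcap_n\alpha^{-n}(U_+)\subset U_-$, and $g\in U_-$.

Thus $P$ is locally closed, hence closed, and $U_-$ is a compact open subgroup of $P$. By amenability the compact space $G/P$ has an invariant probability measure. As $G$ is unimodular, so is $P$. The subgroups $\alpha(U_-)\subset U_-$ are conjugate in $P$, so they have equal Haar measure and coincide. The same argument for $a^{-1}$ gives $\alpha(U_+)=U_+$. Hence $\alpha(U)=U$ and $U=U_-\subset P$. So $P$ is open, and of finite index.

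Now $\alpha$ permutes $G/U$. If $g=\lim_\omega g_n\in P$, then $gU=g_nU$ for infinitely many $n$. For these $n$ the cosets $\alpha^n(gU)$ lie in a finite set, so $gU$ is periodic under $\alpha$. We may therefore take $P_a=P$.
\end{proof}

Fix a compact symmetric generating set $S=KSK$ containing $K$. For a compactly generated totally disconnected group $H$, let $r(H)$ be the supremum of those $d$ for which $H/N$ is virtually $\Z^d$ for some open normal subgroup $N$. By Lemma \ref{lem:cryst} it is enough to consider crystallographic quotients. The value of $r$ is unchanged on passing to an open normal subgroup of finite index, as one sees by intersecting finitely many conjugates.

The use of extremal eigenfunctions in the next proof goes back to Choquet and Deny, and to Furstenberg \cite{furstenberg}.

\begin{lemma}\label{lem:rank}
We have $r(G)\leq|S/K|$. If $G$ is not compact, then $r(G)\geq1$.
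\end{lemma}

\begin{proof}
Let $\Gamma$ be a discrete crystallographic quotient with translation subgroup $A$, and let $F$ and $\bar S$ be the images of $K$ and $S$. Some $v\in A$ has trivial stabiliser in the point group, so Lemma \ref{lem:orbits} gives $\Gamma=A\rtimes F$. Then $\bar S=(\bar S\cap A)F$, and $\bar S\cap A$ is normalised by $F$. So this set generates $A$. It has at most $|S/K|$ elements, which proves the upper bound.

Suppose $G$ is not compact. Join $gK$ to $hK$ when $g^{-1}h\in S$. This makes $X=G/K$ an infinite connected graph of finite degree, with base point $o=K$. The operators
\[
T_gf(hK)=\int_Kf(hkgK)\,dk\qquad(g\in G)
\]
commute with each other. The operator $T$ which averages over neighbours is a convex combination of them. Let $\mathcal C$ be the cone of functions $f\geq0$ on $X$ with $Tf=2f$. Its elements satisfy
\begin{equation}\label{eq:harnack}
f(y)\leq(2|S/K|)^{\dist(x,y)}f(x).
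\end{equation}
By Martin boundary theory \cite[\S7 and \S24]{woess}, $\mathcal C\neq\{0\}$, and each element of $\mathcal C$ is represented by a unique measure on the set of extremal elements which equal $1$ at $o$.

Fix such an extremal $f$. For each $g$, the function $T_gf$ lies in $\mathcal C$, and by \eqref{eq:harnack} it is dominated by a multiple of $f$. So $T_gf=\varphi(g)f$ for a scalar $\varphi(g)$. The functions $f_h(x)=f(hx)/f(ho)$ are again extremal, $(f_h)_{h'}=f_{hh'}$, and
\[
\int_Kf_{hk}(go)\,dk=\frac{T_gf(ho)}{f(ho)}=\varphi(g)
\]
does not depend on $h$. By uniqueness of the representing measure, $f_h\in\{f_k:k\in K\}$ for every $h$. Choose $h$ with $f(ho)>1$, choose $k$ with $f_h=f_k$, and put $a=hk^{-1}$. Then $f_a=f$, so $f(a^no)=f(ho)^n$. By \eqref{eq:harnack},
\[
\tau=\lim_n\dist(o,a^no)/n>0.
\]

Define
\[
\beta(x)=\lim_\omega\frac1n\sum_{i=1}^n\bigl(\dist(x,a^io)-\dist(o,a^io)\bigr).
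\]
Telescoping gives $\beta(ax)-\beta(x)=-\tau$. Moreover
\[
|\beta(gx)-\beta(x)|\leq\sup_i\dist(o,a^{-i}ga^io),
\]
and the right side is bounded for $g$ in compact subsets of $P_a$. Applying a $G$-invariant mean on $\ell^\infty(X)$ to $x\mapsto\beta(gx)-\beta(x)$ therefore gives a homomorphism $\chi:P_a\to\R$ with $\chi(a)=-\tau$. It is bounded, hence zero, on the open subgroup $K\cap P_a$. The group $\ker\chi$ has finitely many conjugates in $G$. Their intersection $N$ is open and normal, and $G/N$ is infinite, finitely generated and virtually abelian.
\end{proof}

\begin{proposition}\label{prop:td}
There is a compact open normal subgroup $N$ of $G$ such that $G/N$ is virtually $\Z^d$ for some $d$.
\end{proposition}

\begin{proof}
Let $d=r(G)$, and choose an open normal $N$ with $G/N$ virtually $\Z^d$. We first show that $N$ is compactly generated. By iteration, it is enough to show this for the kernel of a continuous surjection $\chi:H\to\Z$, where $H$ is a compactly generated open subgroup of $G$. Pick $a$ with $\chi(a)=1$. The group $H\cap P_a$ has finite index in $H$, so it is generated by $a$ and a compact set $Q\subset P_a\cap\ker\chi$. Then $P_a\cap\ker\chi$ is generated by the relatively compact set $\bigcup_na^{-n}Qa^n$, and it has finite index in $\ker\chi$.

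Suppose $N$ is not compact. Lemma \ref{lem:rank} applies to $(NK,K)$, so $d'=r(N)=r(NK)$ is finite and positive. Choose $M$, open and normal in $N$, with $N/M$ crystallographic of rank $d'$. This subgroup is unique. Indeed, if $M'$ is another, then $N/(M\cap M')$ is virtually abelian, necessarily of rank $d'$. So the image of $M$ in $N/M'$ is a finite normal subgroup, hence trivial, and by symmetry $M=M'$.

Consequently $M$ is normal in $G$, and the translation subgroup $V\cong\Z^{d'}$ of $N/M$ is normal in $G/M$. The quotient of $G/M$ by $V$ is virtually $\Z^d$. Lemma \ref{lem:extension} gives $r(G)\geq d+d'$, a contradiction.
\end{proof}

\subsection{Compactly generated groups}\label{ssec:general}

\begin{proposition}\label{prop:flat}
Let $(G,K)$ be a Gelfand pair with $G$ amenable and compactly generated. If $\Lambda(G)$ is abelian, then $G$ is flat.
\end{proposition}

\begin{proof}
We may assume $C_e=\{e\}$, so that $V=G_e$ is a vector group. The image of $K$ in $G/V$ lies in a compact open subgroup. Proposition \ref{prop:td} thus gives an open normal subgroup $G_1$ such that $G_1/V$ is compact and $G/G_1$ is virtually $\Z^d$. By the splitting theorem $G_1=V\rtimes M$, with $M$ profinite. The kernel $C$ of the action of $M$ on $V$ is open in $M$. It is the largest compact subgroup of $V\times C$, the centraliser of $V$ in $G_1$, so it is normal in $G$.

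In $G/C$ the subgroup $V$ is open, with quotient virtually $\Z^d$. The image of $K$ is compact and meets $V$ trivially, so it is finite. Lemma \ref{lem:extension} now applies.
\end{proof}

\subsection{Commutative corners for flat groups}\label{ssec:corners}
Let a finite group $F$ act by automorphisms on a locally compact abelian group $A$. We write $\mathrm Z_F\Lo(A)$ for the fixed point algebra. By an {\it orbit algebra} we mean a Banach algebra isomorphic to some $z\,\mathrm Z_F\Lo(A)$, where $z\in\M(A)$ is an $F$-invariant idempotent.

For a compact subgroup $R$ of $H$, we regard the trigonometric polynomials $\Trig(R)$ as a $*$-subalgebra of $\M(H)$. It is an algebraic direct sum of matrix algebras, with minimal central projections $z_\tau=d_\tau\overline{\chi_\tau}\,m_R$, $\tau\in\widehat R$.

\begin{theorem}\label{theo:corner}
Let $C\subset R$ be compact subgroups of $H$. Suppose that $C$ is normal and that $H/C$ has an open translation subgroup of finite index. If $p\in\Trig(R)$ is a projection and $p\M(H)p$ is commutative, then $p\Lo(H)p$ is a finite direct sum of orbit algebras.
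\end{theorem}

\begin{proof}
We use induction on the order of the point group of $H$. The first two steps are Mackey's normal subgroup analysis \cite{mackey}, carried out in $\Lo(H)$.

{\it Step 1: reduction to an invariant representation of $C$.}
Replace $C$ by the group $C'$ of Lemma \ref{lem:cryst}, and $R$ by $RC'$. The indices are finite, so $p$ is still a trigonometric polynomial. Now $\Gamma=H/C$ is crystallographic, with translation subgroup $A$, and $F=R/C$ is finite. Write $p$ as an orthogonal sum of minimal projections $p_i$ of $\Trig(R)$. Commutativity gives $p\Lo(H)p=\bigoplus p_i\Lo(H)p_i$, so we may assume $p$ is minimal.

Equivalent projections of $\Trig(R)$ give isomorphic corners of $\Lo(H)$ and of $\M(H)$. We may therefore assume $p\leq z_\sigma$ for some $\sigma\in\widehat C$. The stabiliser $H_\sigma$ of $\sigma$ in $H$ is open, and $z_\sigma\delta_hz_\sigma=0$ for $h\notin H_\sigma$. Hence $p\in\Trig(R\cap H_\sigma)$ and $p\Lo(H)p=p\Lo(H_\sigma)p$.

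The group $A_\sigma=A\cap(H_\sigma/C)$ is an open normal translation subgroup of $H_\sigma/C$, of index at most $[\Gamma:A]$. If it is not its own centraliser, then $H_\sigma$ has a smaller point group than $H$, and the inductive hypothesis applies. Otherwise $H_\sigma/C$ is crystallographic. In that case we replace $H$ and $R$ by $H_\sigma$ and $R\cap H_\sigma$, and so assume that $\sigma$ is $H$-invariant.

{\it Step 2: reduction to a central extension of $\Gamma$.}
Let $n=d_\sigma$ and
\[
\tilde H=\{(h,u)\in H\times\mathrm U(n):u\sigma(c)u^*=\sigma(hch^{-1})\text{ for all }c\in C\}.
\]
It has the compact normal subgroup $\tilde C=\{(c,\sigma(c)):c\in C\}$. By Schur's lemma, $\tilde\Gamma=\tilde H/\tilde C$ is a central extension of $\Gamma$ by $\T$. Let $z=\int_\T t\,\delta_t\,dt$, a central projection in $\M(\tilde\Gamma)$. The formula
\[
\Theta(\delta_h)=u\otimes\delta_{(h,u)\tilde C}\,z
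\]
does not depend on the choice of $u$, and integrates to a bounded $*$-homomorphism $\Theta:\M(H)\to M_n\otimes z\M(\tilde\Gamma)$. For $f\in\Lo(H)$,
\[
\Theta f\bigl((h,u)\tilde C\bigr)=\int_Cf(hc)\,u\sigma(c)\,dc.
\]
By the orthogonality relations, $\Theta$ maps $z_\sigma\Lo(H)$ isomorphically onto $M_n\otimes z\Lo(\tilde\Gamma)$. The inverse sends $\phi$ to the function $h\mapsto n\operatorname{Tr}\bigl(u^*\phi((h,u)\tilde C)\bigr)$.

For $\gamma\in\Gamma$ choose a lift $\tilde\gamma$ and put $u_\gamma=\delta_{\tilde\gamma}z$, with $u_e=z$. These elements are linearly independent, and $u_\gamma u_{\gamma'}\in\T u_{\gamma\gamma'}$. The space $\cF=\operatorname{span}\{u_f:f\in F\}$ is a finite dimensional C*-algebra. We write its elements as $X=\sum X_fu_f$. The formulas above, with $R$ in place of $H$, show that $\Theta$ maps $z_\sigma\Trig(R)$ isomorphically onto $M_n\otimes\cF$.

After one more equivalence we thus have $\Theta(p)=E_{11}\otimes q$, where $q$ is a non-zero projection in $\cF$. Then $p\Lo(H)p\cong q\Lo(\tilde\Gamma)q$. By weak* density, $q\M(\tilde\Gamma)q$ is commutative. Note that $q_e=\sum|q_f|^2>0$.

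{\it Step 3: products in general position.}
Fix $\gamma\in\Gamma$. For $v,w\in A$ and $\mathbf f=(f_1,f_2,f_3)\in F^3$ put
\begin{align*}
x_{\mathbf f}&=f_1\,v\gamma\,f_2\,w\,f_3=(f_1\cdot v)\,(f_1\gamma f_2\cdot w)\,f_1\gamma f_2f_3,\\
y_{\mathbf f}&=f_1\,w\,f_2\,v\gamma\,f_3=(f_1f_2\cdot v)\,(f_1\cdot w)\,f_1f_2\gamma f_3.
\end{align*}
An equality between two of these elements confines $(v,w)$ to a proper affine subspace of $A_\R\times A_\R$, unless the elements acting on $v$, and those acting on $w$, agree in the point group. Call $(v,w)$ {\it generic} if it avoids these finitely many subspaces. Generic pairs exist. Since $F$ embeds in the point group, for a generic pair the $x_{\mathbf f}$ are distinct, the $y_{\mathbf f}$ are distinct, and an equality $x_{\mathbf f}=y_{\mathbf f'}$ forces $\gamma\in AF$.

Take a generic pair. Commutativity gives $qu_{v\gamma}qu_wq=qu_wqu_{v\gamma}q$. The left side is a non-zero combination of the $u_{x_{\mathbf f}}$, and the right side is a combination of the $u_{y_{\mathbf f}}$. Hence $\gamma\in AF$. This proves that $\Gamma=A\rtimes F$.

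Now let $\gamma=e$, let $(v,w)$ be generic, and let $X\in q\cF$. The elements $Xu_vq$ and $qu_wq$ commute, so $Xu_vqu_wq=qu_wXu_vq$. Comparing the components at $x_{(f,e,e)}=y_{(f,e,e)}$ gives
\[
X_f\,q_e^2\,u_fu_vu_w=q_f\,X_e\,q_e\,u_fu_wu_v\qquad(f\in F).
\]
With $X=q$ and $f=e$ this says $u_vu_w=u_wu_v$. For general $X$ it then says $X\in\C q$.

The scalar $c(v,w)$ defined by $u_vu_w=c(v,w)u_wu_v$ is a bicharacter of $A$, equal to $1$ on generic pairs. Given any $v,w$, we can choose $v',w'$ so that $(vv',ww')$, $(vv',w')$, $(v',ww')$ and $(v',w')$ are all generic. Hence $c(v,w)=1$. So the preimage $\tilde A$ of $A$ in $\tilde\Gamma$ is abelian.

Since $q\cF=\C q$, taking adjoints gives $\cF q=\C q$, and so $qu_f=qu_fq=u_fq\in\T q$. Change the lifts so that $u_fq=q$. Then $u_fu_{f'}=u_{ff'}$ and $q=|F|^{-1}\sum_fu_f$. As $z\Lo(\tilde\Gamma)=\bigoplus_fz\Lo(\tilde A)u_f$, the map $\phi\mapsto\phi q$ is an isometry of $z\Lo(\tilde A)$ onto $\Lo(\tilde\Gamma)q$. Finally,
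\[
q\phi q=\Bigl(\frac1{|F|}\sum_{f\in F}u_f\phi u_f^*\Bigr)q.
\]
Thus, with $F$ acting on $\tilde A$ by conjugation, this map restricts to an algebra isomorphism of $z\,\mathrm Z_F\Lo(\tilde A)$ onto $q\Lo(\tilde\Gamma)q$.
\end{proof}

\subsection{The hyper-Tauberian pairs}
The proof of the next lemma follows the treatment of unital algebras in \cite{as}.

\begin{lemma}\label{lem:orbitalg}
A finite direct sum of orbit algebras is amenable and has property {\rm (H)}.
\end{lemma}

\begin{proof}
First let $\cB=\mathrm Z_F\Lo(A)$. Kepert \cite{kepert} proved that the fixed point algebra of a finite group acting on a commutative amenable Banach algebra is amenable, so $\cB$ is amenable. Its spectrum is $\widehat A/F$. Conditions (a) and (b) follow from those for $\Lo(A)$, by means of the averaging projection $P:\Lo(A)\to\cB$.

Let $\Phi$ satisfy \eqref{eq:local}, and define $\Psi\in\Lo(A\times A)^*$ by $\Psi(f\otimes g)=\Phi(Pf,Pg)$. Let $Y\subset\widehat A\times\widehat A$ be the set of pairs lying in a common $F$-orbit. If $(\chi,\chi')\notin Y$, there is $u\in\cB$ whose transform is $0$ on an invariant neighbourhood of $\chi$, and $1$ on an invariant neighbourhood of $\chi'$. By \eqref{eq:local}, $\Psi(f\otimes g)=0$ whenever $\hat f$ and $\hat g$ are supported in these respective neighbourhoods. So $\supp\Psi\subset Y$.

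The set $Y$ is a finite union of closed subgroups, hence a set of spectral synthesis \cite[7.5.2]{rudin}. For $f,g,h\in\cB$ the transform of $fh\otimes g-f\otimes hg$ vanishes on $Y$. So $\Psi$ kills this element, which proves (c).

Amenability and (H) pass to the direct summand $z\cB$; for (c), consider the form $\Phi(z\,\cdot,z\,\cdot)$. They also pass to finite direct sums, because (b) and \eqref{eq:local} force $\Phi$ to vanish on pairs from different summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gelfand}]
Each of (ii) and (iii) implies (i), by Sections \ref{ssec:wa} and \ref{ssec:ht}. Proposition \ref{prop:nonamen} and Theorem \ref{theo:derivation} show that (i) implies (iv).

Assume (iv). By Lemmas \ref{lem:H} and \ref{lem:orbitalg}, both (ii) and (iii) follow once we approximate any $f_1,\dots,f_m\in\LK{G}$ from a closed subalgebra which is a finite direct sum of orbit algebras. We may assume that the $f_i$ have compact support. As in the proof of \cite[Thm.\ 2.4]{ass}, we pass to a compactly generated open subgroup $H$ containing these supports, and we arrange that $K\subset H$. Then $H$ is amenable and $\Lambda(H)=\Lambda(G)$. By Proposition \ref{prop:flat}, $H$ is flat. Let $C$ be its largest compact normal subgroup, and put $R=KC$.

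For finite $E\subset\widehat R$, the element $p_E=m_K\sum_{\tau\in E}z_\tau$ is a projection in $\Trig(R)$, and lies in the commutative algebra $m_K\M(H)m_K$. By Theorem \ref{theo:corner}, the closed subalgebra
\[
\cB_E=p_E\LK{H}=p_E\Lo(H)p_E
\]
of $\LK{G}$ is a finite direct sum of orbit algebras. Let $(t_\beta)$ be a bounded approximate identity of central trigonometric polynomials for $\Lo(R)$ \cite[Lem.\ 1.5]{ass}. Then $t_\beta f_i\to f_i$ for each $i$. For each $\beta$, the elements $t_\beta f_1,\dots,t_\beta f_m$ lie in a single $\cB_E$.
\end{proof}

\section{Centres of group algebras}

\subsection{The weakly amenable centres}
Suppose $\ZL(G)\neq\{0\}$. We use the following reduction of Liukkonen and Mosak \cite[Cor.\ 1.5]{lm}; see also \cite[Sec.\ 2.1]{ass}. The elements with relatively compact conjugacy class form an open normal subgroup $G_0$. There is a compact normal subgroup $N$ of $G$, contained in $G_0$, such that the automorphisms of $H=G_0/N$ induced by $G$ have compact closure $B$ in $\mathrm{Aut}(H)$. Moreover $\ZL(G)$ is isomorphic to the algebra $\mathrm Z_B\Lo(H)$ of $B$-invariant elements of $\Lo(H)$.

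Since its inner automorphisms form a relatively compact group, $H$ is amenable, and $H_e$ is the product of a compact group and a vector group; see \cite{gm,palmer}.

\begin{proof}[Proof of Theorem \ref{theo:centre}]
Let $G'=H\rtimes B$, an amenable group. Restriction to $H$ identifies $\Lo(B\backslash G'/B)$ with $\mathrm Z_B\Lo(H)\cong\ZL(G)$. So $(G',B)$ is a Gelfand pair. By Theorem \ref{theo:gelfand}, each of (i), (ii) and (iii) is equivalent to commutativity of $\Lambda(G')$.

As $G_0$ is open and $N$ is compact, $H_e=G_eN/N$. Hence the vector group $V=\Lambda(H)$ is $G$-equivariantly isomorphic to $\Lambda(G)$. Let $L$ be the image of $B$ in $\mathrm{GL}(V)$. It is a compact Lie group, in which the image of $G$ is dense. The quotient of $G'_e=H_e\rtimes B_e$ by the compact factor of $H_e$ is $V\rtimes B_e$. A compact normal subgroup of this group centralises $V$, so it lies in the kernel of the action of $B_e$. Thus
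\[
\Lambda(G')=V\rtimes L_e.
\]
This group is abelian exactly when $L_e$ is trivial, that is, when $L$ is finite.
\end{proof}

\subsection{Examples}\label{ssec:examples}
If $G_e$ is compact, then $\Lambda(G)$ is trivial. So every non-zero centre of the algebra of a totally disconnected group is hyper-Tauberian.

Suppose that all conjugacy classes of $G$ are relatively compact. For $g\in G/C_e$ and $v\in\Lambda(G)$ we have $v^ngv^{-n}g^{-1}=n(v-g\cdot v)$, and this is bounded only if $g\cdot v=v$. So $G$ acts trivially on $\Lambda(G)$, and we recover \cite[Thm.\ 2.4]{ass}.

Let $\Delta$ be any subgroup of $\mathrm O(n)$, with the discrete topology. Then $\ZL(\R^n\rtimes\Delta)$ is weakly amenable exactly when $\Delta$ is finite.

Finally, let $G_t=\C\rtimes\Z$, where the generator acts as multiplication by $e^{2\pi it}$. Then $\ZL(G_t)$ is weakly amenable exactly when $t$ is rational. For irrational $t$ it is the algebra of radial functions in $\Lo(\R^2)$. Points and circles are sets of synthesis in the plane, the latter by a theorem of Herz \cite{herz}. By averaging over rotations, each point of the spectrum of $\ZL(G_t)$ is a set of synthesis, so this algebra has no non-zero bounded point derivation. Hence, in contrast with the central Fourier algebras of \cite{as}, the absence of point derivations cannot be added to the conditions of Theorem \ref{theo:centre}.

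\end{document}
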